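# A Complete Characterization of Lossless Max-Log Demapping in BICM Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine when the max-log approximation of an L-value is information lossless on the Gaussian channel, for every finite constellation in any dimension, every input distribution, and every signal-to-noise ratio (SNR). The answer was previously known for equiprobable pulse-amplitude modulation (PAM). For any input, and apart from at most one SNR, a lossless bit must be carried by a single coordinate that is independent of all the others. The exceptional SNR can occur. For log-concave inputs, we list the lossless constellations at every SNR and show that a lossless labeling carries at most two bits per real dimension. For uniform and Maxwell–Boltzmann inputs, the lossless labelings are exactly the orthogonal products of 2-PAM and symmetric Gray-labeled 4-PAM. We also settle two questions left open by Ivanov et al. For equiprobable PAM with max-log L-values, symmetrization loses information unless the bit channel is already output-symmetric, and mixing two or more bit positions always loses information.

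**Index Terms**—Bit-interleaved coded modulation, log-likelihood ratio, max-log approximation, probabilistic shaping, sufficient statistic.

## I. Introduction

Bit-interleaved coded modulation (BICM) [2], [3] connects a binary code to a nonbinary constellation through a demapper that delivers one L-value per coded bit. An exact L-value is the logarithm of a ratio of two sums. The max-log approximation keeps only the largest term of each sum.

The resulting rate penalty has two parts. One is decoder mismatch [4], which can be removed by applying a scalar correction to each L-value [5], [6]. The other is a loss of mutual information (MI), which no correction can undo. This paper is concerned with the second part.

The closest earlier work is that of Ivanov, Häger, Brännström, Graell i Amat, Alvarado, and Agrell [1]. For equiprobable $M$-PAM, they proved that a bit position is lossless in exactly two cases [1, Th. 1]. Up to inversion, its pattern is either $[\mathbf 0_{M/2},\mathbf 1_{M/2}]$, or it is $[\mathbf 0_{M/4},\mathbf 1_{M/2},\mathbf 0_{M/4}]$ on a symmetric constellation. They also noted that their results carry over to products of PAM constellations with product labelings. This leaves out phase-shift keying (PSK), cross constellations, multiple-antenna channels, and probabilistic shaping [7]. Multiple-antenna demappers were compared numerically in [8], but we know of no characterization for any of these settings.

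In this paper, we remove the restrictions on the dimension, the geometry, and the input distribution. Theorem 1 is a necessary and sufficient condition that holds without further hypotheses. Theorem 2 reduces it to a product structure at all SNRs but at most one. Theorems 3 and 4 list the lossless patterns and labelings, with no exceptional SNR, whenever every constellation point has a nonempty decision region. Examples show that neither the exceptional SNR nor this last hypothesis can be dropped.

We then turn to channel symmetrization [9] and channel mixing. On numerical evidence, it was suggested in [1, Sec. V] that these operations strictly reduce the MI of max-log L-values, except when the channel being symmetrized is already symmetric. We prove both statements.

Two tools are taken from [1]: the reduction to a sufficiency question, and the use of analyticity to turn a local coincidence of L-values into a global one. Comparing leading terms, as we do in Lemma 2, is a classical method for identifying mixtures [10].

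### A. Notation

Logarithms are natural. An *exponential sum* is a finite sum $\sum_a\gamma_ae^{at}$, and a *monomial* is a function $\gamma e^{at}$ with $\gamma>0$. Exponentials with distinct exponents are linearly independent. A *turning point* of a continuous piecewise affine function is a point where its slope changes sign. A *run* is a maximal block of consecutive points on a line that have the same bit value.

## II. System Model

### A. Modulator

The input $X$ takes values in a finite set $\mathcal S\subset\mathbb R^n$, with probabilities $p(x)>0$. A *pattern* is a partition of $\mathcal S$ into nonempty sets $\mathcal S_0$ and $\mathcal S_1$, not necessarily of equal size. The bit $B$ equals $b$ when $X\in\mathcal S_b$. A *labeling* is a bijection $\Phi:\{0,1\}^m\to\mathcal S$. Each of its bit positions defines a pattern.

The input is *Maxwell–Boltzmann* if $p(x)\propto e^{-\nu\|x\|^2}$ with $\nu\ge0$. This includes the uniform input.

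### B. AWGN Channel

The additive white Gaussian noise (AWGN) channel has output density
$$f_{Y|X}(y|x)=(\rho/\pi)^{n/2}e^{-\rho\|y-x\|^2},$$
where $\rho>0$ is the SNR. A known channel matrix that is one-to-one on $\mathcal S$, or a nonsingular noise covariance, can be absorbed into $\mathcal S$.

### C. Demappers and L-values

We write $z=2\rho y$ and
$$c(x)=p(x)e^{-\rho\|x\|^2},\qquad h_x(z)=\log c(x)+\langle x,z\rangle .$$
The posterior probability of $x$ is proportional to $e^{h_x(z)}$. With $F_b=\sum_{x\in\mathcal S_b}e^{h_x}$ and $T_b=\max_{x\in\mathcal S_b}h_x$, the exact and max-log L-values are
$$l^{\rm ex}=\log(F_1/F_0),\qquad l^{\rm ml}=T_1-T_0 .$$
Both include the prior, and they reduce to the L-values of [1] for equiprobable PAM. The function $l^{\rm ex}$ is real analytic, $l^{\rm ml}$ is continuous and piecewise affine, and $|l^{\rm ex}-l^{\rm ml}|\le\log|\mathcal S|$.

A point $z$ is *generic* if the numbers $h_x(z)$ are distinct. This excludes finitely many hyperplanes. At a generic point, $T_b$ has a unique maximizer $x_b(z)$, and
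$$\nabla l^{\rm ml}(z)=x_1(z)-x_0(z)\ne0 .$$

For $n=1$, we write $t$, $r$, and $\tau$ for $z$, $l^{\rm ex}$, and $l^{\rm ml}$. The slopes of $\tau$ are nonzero, so $|\tau|$ and $|r|$ tend to infinity in both directions. The following two lemmas concern this case.

**Lemma 1.** *If a nonconstant affine map $\sigma$ satisfies $r\circ\sigma=r$, then $\sigma$ is the identity or a reflection $t\mapsto2t_0-t$. At most one reflection has this property.*

*Proof.* The level sets of $r$ are compact and discrete, hence finite. Every orbit of $\sigma$ is therefore finite, which leaves only the identity and the reflections. Two different reflections would compose to a nontrivial translation preserving $r$. ∎

**Lemma 2.** *Suppose that two one-dimensional constellations with patterns have the same exact L-value, either (i) at two different SNRs, or (ii) at one SNR, both inputs being uniform. Then they have the same points, the same pattern, and the same distribution.*

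*Proof.* See Appendix A. ∎

Comparing a constellation with its mirror image in (ii) recovers [1, Lemma 1].

## III. Bit-Level Analysis

### A. Mutual Information

Let $L^{\rm ml}=l^{\rm ml}(2\rho Y)$. A pattern is *lossless* at the SNR $\rho$ if $I(B;L^{\rm ml})=I(B;Y)$. The next lemma is [1, Lemma 2] in the present setting.

**Lemma 3.** *A pattern is lossless if and only if $l^{\rm ex}=f\circ l^{\rm ml}$ almost everywhere for some measurable $f$.*

*Proof.* The loss is $I(B;Y|L^{\rm ml})$. It vanishes exactly when $\Pr(B=1|Y)$ is almost surely a function of $L^{\rm ml}$. This posterior is a one-to-one function of the exact L-value, and $Y$ has a positive density. ∎

### B. Arbitrary Inputs

Given a unit vector $u$, write $x=au+w$ and $z=tu+s$ with $w,s\perp u$. The points of $\mathcal S$ with a common $w$ form a *$u$-line*. Let
$$F_{b,w}(t)=\sum_{a:\,au+w\in\mathcal S_b}c(au+w)\,e^{at}.$$
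With probabilities proportional to $p$, a $u$-line is itself a one-dimensional constellation. If it contains both bit values, we denote its exact and max-log L-values by $r_w=\log(F_{1,w}/F_{0,w})$ and $\tau_w$.

**Theorem 1.** *For any constellation, input distribution, and SNR, a pattern is lossless if and only if the following conditions hold for some unit vector $u$.*

- **(C1)** *At every generic $z$, the points $x_0(z)$ and $x_1(z)$ lie on the same $u$-line. Consequently, $l^{\rm ml}(z)=\tau(t)$ depends only on $t=\langle u,z\rangle$.*
- **(C2)** *Every $u$-line contains both bit values, and all $r_w$ equal one function $r$.*
- **(C3)** *Either $\tau$ is strictly monotone, or $\tau$ has exactly one turning point $t_0$ and both $\tau$ and $r$ are symmetric about $t_0$.*

*Proof.* See Appendix B. ∎

**Remark 1.** The vector $u$ is determined up to sign by $\mathcal S_0$ and $\mathcal S_1$ alone. Choose $v$ such that the numbers $\langle x,v\rangle$ are distinct. For large $\lambda$, the point $x_b(\lambda v)$ maximizes $\langle x,v\rangle$ over $\mathcal S_b$, whatever $p$ and $\rho$ are. By (C1), these two points fix $\pm u$. The conditions then involve only finitely many affine pieces and identities between exponential sums.

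A one-dimensional input $A$ with pattern $\mathcal A_0,\mathcal A_1$ is *tilt-symmetric* if, for some real $\beta$ and $\theta$, the map $a\mapsto\beta-a$ preserves $\mathcal A_0$, $\mathcal A_1$, and the function $p_A(a)e^{\theta a}$.

**Theorem 2.** *Fix any constellation, input distribution, and pattern. At every SNR, with at most one exception, the pattern is lossless if and only if both of the following hold.*

1. *In suitable orthonormal coordinates, $X=(A,W)$, where $A$ is scalar, $A$ is independent of $W$, and $B$ is a function of $A$.*
2. *Either the max-log L-value of the input $A$ is strictly monotone, or it has exactly one turning point and $A$ is tilt-symmetric.*

*These conditions are sufficient at every SNR.*

*Proof.* See Appendix C. ∎

### C. Regular Inputs

We call the input *regular* at $\rho$ if every $x\in\mathcal S$ is the unique maximum a posteriori (MAP) decision for some observation.

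Log-concave inputs are regular at every SNR. Indeed, let $p=e^{-V}$ on $\mathcal S$ with $V$ convex on $\mathbb R^n$, and let $\xi$ be a subgradient of $V$ at $x$. At $z=2\rho x+\xi$, we have $h_{x'}-h_x\le-\rho\|x'-x\|^2$. Taking $z=2\rho x$ shows that every input is regular once $\rho\, d_{\min}^2>\log(\max p/\min p)$, where $d_{\min}$ is the minimum distance of $\mathcal S$.

**Theorem 3.** *Let the input be regular at $\rho$. A pattern is lossless at $\rho$ if and only if there are a unit vector $u$, disjoint sets $\mathcal A_0,\mathcal A_1\subset\mathbb R$, a set $\mathcal K\subset\mathbb R^n$ with at most one point on each line parallel to $u$, and positive functions $\kappa$ and $\alpha$ such that*
$$\mathcal S_b=\{k+au:\ k\in\mathcal K,\ a\in\mathcal A_b\},\qquad c(k+au)=\kappa(k)\alpha(a),\tag{1}$$
*and the pattern on $\mathcal A=\mathcal A_0\cup\mathcal A_1$ is of one of two types.*

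- **(I)** *It has two runs.*
- **(II)** *It has three runs, $\mathcal A_b=-\mathcal A_b$ for both $b$, and $\alpha(a)e^{at_0}$ is even for some $t_0$.*

*Proof.* See Appendix D. ∎

**Corollary 1.** *For a Maxwell–Boltzmann input and any SNR, a pattern is lossless if and only if, after a rotation, $\mathcal S_b=\mathcal A_b\times\mathcal W$ for both $b$, where the one-dimensional pattern $\mathcal A_0,\mathcal A_1$ either has two runs, or has three runs and is invariant under a reflection of the line.*

*Proof.* Here $c(x)\propto e^{-(\rho+\nu)\|x\|^2}$, and $\|k+au\|^2=\|k\|^2+2a\langle k,u\rangle+a^2$. Thus $c$ factors as in (1) exactly when $\langle k,u\rangle$ is constant on $\mathcal K$. In that case, $\log\alpha$ is a quadratic polynomial, and a suitable $t_0$ removes its linear term. ∎

For $n=1$, $\nu=0$, and $|\mathcal S_0|=|\mathcal S_1|$, Corollary 1 is [1, Th. 1].

## IV. BICM Analysis

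A labeling is *lossless* if all its bit positions are lossless. Equivalently, the BICM MI $\sum_j I(B_j;L_j)$ is the same for exact and max-log L-values.

**Theorem 4.** *Let the input be regular at $\rho$. A labeling is lossless at $\rho$ if and only if its bit positions can be partitioned into groups $J_1,\dots,J_q$ such that*
$$\Phi(\boldsymbol b)=x_\circ+\sum_{i=1}^q a_i(\boldsymbol b_{J_i})\,u_i,\qquad c(\Phi(\boldsymbol b))=\prod_{i=1}^q\alpha_i\big(a_i(\boldsymbol b_{J_i})\big),\tag{2}$$
*where $x_\circ\in\mathbb R^n$, the unit vectors $u_i$ are linearly independent, and each $a_i$ is one of the following:*

- *a labeling of 2-PAM;*
- *a Gray labeling of a 4-PAM constellation symmetric about zero, with $\alpha_i(a)e^{at_{0,i}}$ even for some $t_{0,i}$.*

*In particular, a lossless labeling has $m\le2n$.*

*Proof.* See Appendix E. ∎

**Corollary 2.** *For a Maxwell–Boltzmann input and any SNR, the lossless labelings are exactly the rotated and translated Cartesian products of 2-PAM and symmetric Gray-labeled 4-PAM constellations. The vectors $u_i$ in (2) are also orthogonal for any regular input with independent bits.*

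*Proof.* By (2), $\log p(x)-\rho\|x\|^2$ is a sum of functions of the individual $a_i$. Under either assumption on $p$, the same is then true of $\|x\|^2$. Its cross terms $2a_ia_{i'}\langle u_i,u_{i'}\rangle$ must therefore vanish. Sufficiency follows from Corollary 1. ∎

Without regularity, the problem still reduces to one dimension.

**Theorem 5.** *For any input, suppose that a labeling is lossless at two different SNRs. Then, after a rotation, the coordinates of $X$ are independent and the labeling is a product of labelings of the coordinates.*

*Proof.* For each position $j$, one of the two SNRs is not exceptional in Theorem 2. Hence, for some unit vector $u_j$, the variable $\langle u_j,X\rangle$ determines $B_j$ and is independent of the component of $X$ orthogonal to $u_j$. Let $\psi_j$ be its cumulant generating function. The derivative of $\log\mathrm E\{e^{\langle X,z\rangle}\}$ along $u_j$ is $\psi_j'(\langle u_j,z\rangle)$. As in the proof of the Darmois–Skitovich theorem, we compare mixed derivatives and obtain
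$$\langle u_j,u_{j'}\rangle\,\psi_j''(\langle u_j,z\rangle)=\langle u_j,u_{j'}\rangle\,\psi_{j'}''(\langle u_{j'},z\rangle).$$
If $u_j$ and $u_{j'}$ were neither parallel nor orthogonal, $\psi_j''$ would be constant. This is impossible, since $\psi_j''>0$ and $\psi_j'$ is bounded.

The distinct directions can thus be taken as coordinate axes. Each of these coordinates is independent of all the others, so the distribution of $X$ is a product. Because the label determines $X$, any remaining coordinates are constant, and the bits belonging to an axis determine its coordinate. ∎

## V. L-value Processing

In this section we use the model of [1], with $n=1$, a uniform input, and $|\mathcal S_0|=|\mathcal S_1|$. The *correction function*
$$g(l)=\log\frac{f_{L^{\rm ml}|B}(l|1)}{f_{L^{\rm ml}|B}(l|0)}$$
is defined almost everywhere on the range of $\tau$. We use the following result [1, Th. 5]. If one of several binary-input channels is selected at random, independently of the input, the MI of the mixture is at most the average MI. Equality holds if and only if any two of their correction functions agree almost everywhere on their common domain.

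Consider an open interval in the range of $\tau$ that contains no image of a breakpoint. On it, the solutions of $\tau(t)=l$ are nonconstant affine functions $\sigma_i(l)$, and
$$g(l)=\log\frac{\sum_i|\sigma_i'|\,f(\sigma_i(l)|1)}{\sum_i|\sigma_i'|\,f(\sigma_i(l)|0)},$$
where $f(\cdot|b)$ is the density of $2\rho Y$ given $B=b$. The right-hand side is analytic on all of $\mathbb R$, and we call it a *branch* of $g$. It lies between the smallest and the largest of the values $r(\sigma_i(l))$. This gives two facts.

- **(F1)** Suppose that the two end points of $\mathcal S$ have the same bit value. Then the range of $\tau$ is a half-line with zero in its interior. All branches tend to one and the same infinite limit as $l\to+\infty$ and as $l\to-\infty$.
- **(F2)** Suppose that the end points have different bit values. Then the range of $\tau$ is $\mathbb R$. The branches for large positive and large negative $l$ are $r\circ\sigma_+$ and $r\circ\sigma_-$, where the affine maps $\sigma_\pm$ have slopes of the same sign. Each of these two branches has opposite infinite limits at $\pm\infty$.

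Note also that composing $r$ with an affine map of slope $\pm1$ gives the exact L-value of an isometric copy of the constellation.

### A. Symmetrization

Symmetrization replaces the channel $f_{L^{\rm ml}|B}(l|b)$ by its equal mixture with $f_{L^{\rm ml}|B}(-l|1-b)$. The channel is *output-symmetric* if these two coincide.

**Theorem 6.** *At every SNR, the following are equivalent:*

1. *Symmetrization preserves the MI of the max-log L-value.*
2. *A reflection of the line exchanges $\mathcal S_0$ and $\mathcal S_1$.*
3. *The max-log channel is output-symmetric.*

*Proof.* The symmetry of the noise shows that 2 implies 3, and 3 clearly implies 1. Assume 1. Then $g(l)=-g(-l)$ almost everywhere where both sides are defined.

In case (F1), the branches $g_+$ and $g_-$ immediately to the right and left of zero would satisfy $g_+(l)=-g_-(-l)$ on $\mathbb R$. Letting $l\to\infty$ contradicts (F1).

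In case (F2), analytic continuation gives $r(\sigma_+(l))=-r(\sigma_-(-l))$ on $\mathbb R$. Hence $r\circ\sigma=-r$ for a decreasing affine map $\sigma$. By Lemma 1, $\sigma\circ\sigma$ is the identity, so $\sigma$ is a reflection. A mirror image of the constellation with inverted bits therefore has exact L-value $r$, and Lemma 2(ii) gives 2. ∎

### B. Channel Mixing

Mixing replaces each of the $m$ bit channels of a labeling by their equal mixture.

**Theorem 7.** *For every one-dimensional constellation with $m\ge2$, every labeling, and every SNR, mixing strictly reduces the BICM MI of the max-log L-values.*

*Proof.* See Appendix F. ∎

## VI. Examples

*Planar constellations.* Let the input be Maxwell–Boltzmann and $n=2$. By Corollary 1, a lossless pattern can exist only if the convex hull of $\mathcal S$ is a rectangle or a segment. Thus every bit of every labeling of 8-PSK or of the 32-point cross constellation is lossy at every SNR.

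*The exceptional SNR.* Let $\mathcal S_1=\mathcal S_0+v$ be disjoint from $\mathcal S_0$, and let $p(x)\propto e^{\rho_0\|x\|^2}$. At $\rho=\rho_0$, the weight $c$ is constant and $l^{\rm ex}=l^{\rm ml}=\langle v,z\rangle$. Now take $\mathcal S_0=\{(0,0),(2,0),(0,1)\}$ and $v=(1,0)$. The two $u$-lines have four and two points. The pattern is lossless at $\rho_0$, although both condition 1 of Theorem 2 and the decomposition (1) fail.

*The regularity threshold.* Take $\mathcal S=\{-3,-1,1,3\}$ with the natural binary labeling, and let $p$ be symmetric with $p(3)/p(1)=e^\lambda$, $\lambda>0$. The input is regular exactly when $\rho>\lambda/8$. The pattern $[0,0,1,1]$ is always lossless. For the pattern $[0,1,0,1]$, the maximizer $x_1$ switches at $t=(8\rho-\lambda)/4$ and $x_0$ switches at $-(8\rho-\lambda)/4$. The slopes of $\tau$ are $2,6,2$ for $\rho<\lambda/8$ and $2,-2,2$ for $\rho>\lambda/8$. At the threshold, $\tau$ is affine. This non-Gray labeling is therefore lossless precisely when the input is not regular.

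## VII. Conclusions

We characterized the lossless patterns of the max-log demapper for all finite inputs to the Gaussian channel. For regular inputs, we also listed all lossless labelings, and we proved the two strict inequalities suggested in [1]. For an irregular input at its one exceptional SNR, a product description can fail, and the criterion of Theorem 1 must be used directly. The results decide whether the loss is zero. They do not estimate its size when it is positive.

## Appendix A: Proof of Lemma 2

Write $F_b(t)=\sum_{a\in\mathcal S_b}p(a)e^{at-\rho a^2}$, and define $F_b'$ in the same way for the second constellation, with weights $p'$. Scaling $p$ or $p'$ does not change the L-values, so in case (ii) we take both equal to one. Let $a_b=\max\mathcal S_b$.

Suppose that two nonzero sums $G_b=\sum_a\gamma_b(a)e^{at-\rho a^2}$ satisfy $G_1F_0=G_0F_1$ at the SNRs in question. Here the $\gamma_b$ do not depend on $\rho$, and in case (ii) they take values in $\{0,\pm1\}$. Let $\xi_b$ be the largest exponent of $G_b$. Comparing leading terms gives $\xi_1-\xi_0=a_1-a_0\neq0$ and
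$$\frac{\gamma_1(\xi_1)}{\gamma_0(\xi_0)}\,e^{-\rho(\xi_1^2-\xi_0^2)}=\frac{p(a_1)}{p(a_0)}\,e^{-\rho(a_1^2-a_0^2)}.$$
In both cases it follows that $\xi_1^2-\xi_0^2=a_1^2-a_0^2$. Hence $\xi_b=a_b$, and the two coefficient ratios are equal.

Apply this first to $G_b=F_b'$. After scaling $p'$, the sums $F_b$ and $F_b'$ have the same leading term for both $b$. The differences $G_b=F_b-F_b'$ also satisfy $G_1F_0=G_0F_1$, so both are zero or neither is. If neither were zero, their largest exponents would be $a_0$ and $a_1$. But those terms cancel. Thus $F_b=F_b'$. ∎

## Appendix B: Proof of Theorem 1

### A. Sufficiency

Under (C1), the gradient of the continuous piecewise affine function $l^{\rm ml}$ is parallel to $u$ on every piece. Hence $l^{\rm ml}(z)=\tau(t)$, where $\tau$ has finitely many pieces, all with nonzero slope. Since
$$F_b(z)=\sum_w e^{\langle w,s\rangle}F_{b,w}(t),\tag{3}$$
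condition (C2) gives $l^{\rm ex}(z)=r(t)$. By (C3), the value $\tau(t)$ determines either $t$, or $|t-t_0|$ with $r$ symmetric about $t_0$. In both cases it determines $r(t)$, and Lemma 3 applies.

### B. Necessity of (C1) and (C2)

Suppose that $l^{\rm ex}=f\circ l^{\rm ml}$ almost everywhere. Take a ball on which $l^{\rm ml}$ is affine, with gradient $v\ne0$. For every small $e\perp v$, we have $l^{\rm ex}(z+e)=l^{\rm ex}(z)$ almost everywhere in a smaller ball, and hence throughout it by continuity. The derivative of $l^{\rm ex}$ along $e$ vanishes there, and by analyticity it vanishes on $\mathbb R^n$. Thus $\nabla l^{\rm ex}$ is everywhere parallel to $v$.

The sums $F_0$ and $F_1$ have disjoint sets of exponents, so $l^{\rm ex}$ is not constant. Consequently, the gradients of all pieces of $l^{\rm ml}$ are parallel to one unit vector $u$. This is (C1). Moreover, $l^{\rm ex}(z)=r(t)$ for some function $r$. Insert (3) into $F_1=e^{r(t)}F_0$ and use linear independence in $s$. This gives $F_{1,w}=e^rF_{0,w}$ for every $w$, which is (C2).

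### C. Necessity of (C3)

By Fubini's theorem, $r=f\circ\tau$ almost everywhere on $\mathbb R$. Suppose that $\tau$ is affine on each of two disjoint open intervals and maps them onto the same set. The affine bijection $\sigma$ between them with $\tau\circ\sigma=\tau$ satisfies $r\circ\sigma=r$ almost everywhere on an interval, and therefore on $\mathbb R$. By Lemma 1, $\sigma$ is the unique reflection that preserves $r$.

If $\tau$ is not strictly monotone, it has a turning point $t_0$. Applying the preceding observation to small intervals on either side of $t_0$ shows that the reflection fixes $t_0$. Hence the turning point is unique, and $r$ is symmetric about it.

The function $\tau$ maps the two sides of $t_0$ monotonically onto the same half-line. For all but finitely many $t>t_0$, both $t$ and the point $t'<t_0$ with $\tau(t')=\tau(t)$ are interior to affine pieces. The same observation then gives $t'=2t_0-t$. By continuity, $\tau$ is symmetric about $t_0$. ∎

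## Appendix C: Proof of Theorem 2

Under condition 1, the contribution of $W$ cancels from both L-values, which reduce to those of $A$. If $A$ is tilt-symmetric, put $t_0=\theta+\beta\rho$. Then
$$p_A(a)e^{-\rho a^2+at_0}=p_A(a)e^{\theta a}e^{\rho a(\beta-a)}$$
is invariant under $a\mapsto\beta-a$. Hence $r$ and $\tau$ are symmetric about $t_0$, which is a turning point. Sufficiency now follows from Theorem 1.

Suppose next that the pattern is lossless at two SNRs $\rho_1\ne\rho_2$, and that the stated conditions fail at both. By Remark 1, the same $u$ serves at both SNRs. By (C2) and Lemma 2(i), all $u$-lines have the same coordinates $a$, the same pattern, and the same conditional distribution. This is condition 1.

Condition 2 must therefore fail at both SNRs, so $\tau$ is not monotone at either. By (C3), $\tau$ has exactly one turning point $t_0(\rho_i)$, and $r$ is symmetric about it. Choose $\beta$ and $\theta$ such that $t_0(\rho_i)=\theta+\beta\rho_i$ for $i=1,2$. At these SNRs, the sums $F_b$ of the input $A$ satisfy
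$$F_b(2t_0-t)=e^{\rho\beta^2-\beta t}\sum_{a\in\mathcal A_b}p_A(a)e^{2\theta a}\,e^{(\beta-a)t-\rho(\beta-a)^2}.$$
Thus the points $\beta-a$, with weights $p_A(a)e^{2\theta a}$, have the same exact L-value as $A$ at two SNRs.

Lemma 2(i) gives $\beta-\mathcal A_b=\mathcal A_b$ and $p_A(\beta-a)\propto p_A(a)e^{2\theta a}$. The reflection $a\mapsto\beta-a$ therefore multiplies $p_A(a)e^{\theta a}$ by a positive constant. Reflecting twice shows that the constant is one. So $A$ is tilt-symmetric and condition 2 holds, a contradiction. ∎

## Appendix D: Proof of Theorem 3

### A. Sufficiency

Under (1), both L-values reduce to those of $\mathcal A$ with weights $\alpha$. The slope of $\tau$ is the difference of the two maximizers, so it has constant sign for type (I).

For type (II), $r$ and $\tau$ are symmetric about $t_0$. For $t>t_0$, both maximizers are nonnegative. The nonnegative points of $\mathcal A$ form two runs, so the slope has constant sign there. In both cases the pattern is lossless.

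### B. Runs on a Line

Assume now (C1)–(C3). By regularity, for each $x$ we can choose a generic $z_x$ at which $x$ is the MAP decision. Put $t_x=\langle u,z_x\rangle$. Then $\tau(t_x)$ is positive for $x\in\mathcal S_1$ and negative for $x\in\mathcal S_0$. By (C3), $\tau$ therefore has one or two zeros and changes sign at each.

Order each $u$-line in the direction of $u$. If $x'$ lies above $x$ on a line, then $h_{x'}-h_x$ is a strictly increasing function of $t$ alone. It is negative at $t_x$ and positive at $t_{x'}$, so $t_x<t_{x'}$.

By (C2), $\tau_w-\tau$ is bounded. All $\tau_w$ thus have the same terminal slopes as $\tau$, and the signs of these slopes determine the bit values of the top and bottom points of every line. Every line also contains both bit values. It follows that every line has two runs if $\tau$ has one zero, and three runs if $\tau$ has two. Each run consists of the points whose $t_x$ lie in one component of $\{\tau\ne0\}$.

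### C. The Outer Runs

Let $\zeta$ be the largest zero of $\tau$. Inverting the bit if necessary, assume $\tau>0$ on $(\zeta,\infty)$. Fix a line $w$. Let $\mathcal R$ be its top run, $\bar x$ its top point, and $x^*$ the point immediately below $\mathcal R$. Then $t_{x^*}<\zeta<t_x$ for all $x\in\mathcal R$. For $t\ge t_{x^*}$, the metric $h_{x^*}$ exceeds that of every lower point of the line.

By (C1), $x_0(z_{\bar x})$ lies on this line, so it equals $x^*$. The set of $z$ for which $x^*$ is the unique maximizer in $\mathcal S_0$ is open and convex, and it contains $z_{x^*}$ and $z_{\bar x}$. At its generic points, both maximizers lie on the line $w$, again by (C1). Hence
$$\tau=\tau_w\quad\text{on an open interval containing }[\zeta,t_{\bar x}].\tag{4}$$
In particular, $\tau_w(\zeta)=0$, and so
$$\tau_w=\max_{x\in\mathcal R}\,(h_x-h_{x^*})\quad\text{on }[\zeta,\infty).\tag{5}$$
This function is convex. Each $x\in\mathcal R$ contributes one affine piece, namely the piece containing $t_x$, and the last piece contains $t_{\bar x}$.

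Take a second line $w'$ with top point $\bar x'$, and assume without loss of generality that $t_{\bar x}\le t_{\bar x'}$. By (4), $\tau_{w'}=\tau_w$ on $[\zeta,t_{\bar x}+\varepsilon]$ for some $\varepsilon>0$. Thus $\tau_{w'}$ has already reached the common terminal slope at $t_{\bar x}$, and by convexity it keeps that slope. All $\tau_w$ therefore coincide on $[\zeta,\infty)$. They equal $\tau$ there, because by (C1) the value $\tau(t)$ equals some $\tau_w(t)$ for almost every $t$.

Let $P^+=\sum e^{\ell}$, where $\ell$ runs over the affine pieces of $|\tau|$ to the right of its largest zero. Define $P^-$ in the same way to the left of its smallest zero. Let $P_w^+$ and $P_w^-$ be the sums of $c(au+w)e^{at}$ over the top and bottom runs of the line $w$. By (5), and by the same argument with $-u$ in place of $u$,
$$P_w^\pm=\mu_w^\pm P^\pm\quad\text{for some monomials }\mu_w^\pm.\tag{6}$$

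### D. Comparing Lines

If there are two runs, (C2) and (6) show that $\mu_w^+/\mu_w^-$ does not depend on $w$. The pairs $(F_{0,w},F_{1,w})$ are then monomial multiples of one pair. Reading off exponents and coefficients gives (1), with type (I).

If there are three runs, the outer ones have bit value one, and $r(t)\to+\infty$ as $t\to+\infty$. We use the following claim.

*Claim.* For $i=1,2$, let $(P_i^-,U_i,P_i^+)$ be nonzero exponential sums with positive coefficients, where all exponents of $U_i$ exceed those of $P_i^-$. Suppose that $(P_i^-+P_i^+)/U_i=e^r$ for both $i$, and that $P_2^\pm=\mu^\pm P_1^\pm$ for monomials $\mu^\pm$. Then $\mu^-=\mu^+$, and consequently $U_2=\mu^+U_1$.

To prove the claim, divide the second triple by $\mu^+$, so that $\mu^+=1$. If $\mu^-\ne1$, we may exchange the triples to arrange that $\mu^->1$ for large $t$. Then
$$U_2-U_1=e^{-r}\,(1-1/\mu^-)\,P_2^-$$
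is positive for large $t$ and is $o(P_2^-)$. Positivity forces the leading exponent of $U_2-U_1$ to be an exponent of $U_2$. That exponent exceeds all exponents of $P_2^-$, a contradiction. The claim follows.

By (6), the claim applies to the triples $(P_w^-,F_{0,w},P_w^+)$ of any two lines. This gives (1).

It remains to prove symmetry. By (C3), $P^-(t)=P^+(2t_0-t)$. The claim therefore also applies to the triple of a line and the reversed triple evaluated at $2t_0-t$. Writing $H_b(t)=\sum_{a\in\mathcal A_b}\alpha(a)e^{at}$, we obtain
$$H_b(2t_0-t)=\mu(t)H_b(t)$$
with one monomial $\mu$ for both $b$. Translate $\mathcal A$, compensating in $\mathcal K$, so that $\min\mathcal A=-\max\mathcal A$. Comparing largest exponents shows that $\mu$ is constant, and setting $t=t_0$ gives $\mu=1$. Thus $H_b(t_0+t)$ is even in $t$, which is type (II). ∎

## Appendix E: Proof of Theorem 4

If (2) holds, each position in $J_i$ satisfies the conditions of Theorem 3 with $u=u_i$. This proves sufficiency.

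Conversely, apply Theorem 3 to every position, and group together the positions whose directions are parallel. This gives groups $J_i$ with pairwise nonparallel directions $u_i$. By (1), the $u_i$-lines are translates of one set $\mathcal A_i$, with weights proportional to one function $\alpha_i$. Let $a_i(x)\in\mathcal A_i$ be the position of $x$ on its $u_i$-line. The bits in $J_i$ are functions of $a_i(x)$.

Put $t_i=\langle u_i,z\rangle$. By (1), the coordinate $a_i$ of a MAP decision maximizes $\log\alpha_i(a)+at_i$. It is thus a nondecreasing step function of $t_i$ alone. By regularity, it takes every value in $\mathcal A_i$ on an open interval. We call its jump points *thresholds*.

### A. Sizes of the Groups

Fix $i$. Choose $s\perp u_i$ that is not orthogonal to any other $u_{i'}$. Let $z=tu_i+\lambda s$, where $t$ ranges over a bounded open interval containing all thresholds of group $i$. For large $\lambda$, the coordinates $a_{i'}$ of the MAP decision with $i'\neq i$ stay fixed, while $a_i$ runs through $\mathcal A_i$.

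The resulting points have distinct labels that agree outside $J_i$. The map $a_i\mapsto\boldsymbol b_{J_i}$ is therefore injective. It is also surjective, because every label is used. Hence $|\mathcal A_i|=2^{|J_i|}$, and $x\mapsto(a_1,\dots,a_q)$ is a bijection onto $\prod_i\mathcal A_i$.

Adjacent points of $\mathcal A_i$ differ in some bit, and each bit changes at most twice. Thus $2^{|J_i|}-1\le2|J_i|$, which gives $|J_i|\le2$. If $|J_i|=2$, the two patterns must be $[0,0,1,1]$ and $[0,1,1,0]$, up to inversion and order. This is a Gray labeling, and type (II) supplies the required symmetry.

### B. Independence of the Directions

Choose a threshold $\theta_i$ in each group. Every element of $\prod_i\mathcal A_i$ is a MAP decision on an open set, so the numbers $t_i-\theta_i$ take every combination of signs. Suppose that $\sum_i\lambda_iu_i=0$ with some $\lambda_i\ne0$. Then $\sum_i\lambda_i(t_i-\theta_i)$ is constant in $z$, yet it takes both signs. This contradiction shows that the $u_i$ are linearly independent.

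### C. Additivity

The numbers $t_1,\dots,t_q$ can now be prescribed freely. Let $x$ and $x'$ have adjacent values of $a_i$ and equal values of all other coordinates. Set $t_i$ to the threshold between them, and let each other $t_{i'}$ vary in the open interval that selects their common coordinate. By continuity, both points maximize the posterior on this set.

Hence $h_x=h_{x'}$ on a relatively open subset of a hyperplane orthogonal to $u_i$, so $x'-x$ is parallel to $u_i$. By (1),
$$x'-x=\big(a_i(x')-a_i(x)\big)u_i,\qquad \frac{c(x')}{c(x)}=\frac{\alpha_i(a_i(x'))}{\alpha_i(a_i(x))}.$$
Changing one coordinate at a time gives (2), after absorbing a constant into $\alpha_1$. ∎

## Appendix F: Proof of Theorem 7

Suppose that mixing preserves the BICM MI. Then any two correction functions agree almost everywhere on their common domain. The end points of $\mathcal S$ have different labels, so some position $j$ falls under (F2).

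Let $j'\ne j$. The common domain of $g_j$ and $g_{j'}$ contains a half-line. Far out on it, each function is given by a single branch, and these two branches coincide on $\mathbb R$ by analyticity. Their limits at $\pm\infty$ are opposite, so $j'$ also falls under (F2). Therefore
$$r_j=r_{j'}\circ\sigma\tag{7}$$
for an affine map $\sigma$ with slope $\gamma\neq0$. We show that $|\gamma|=1$.

Consider one pattern and one end point $x$ of $\mathcal S$. Let $x^*$ be the nearest point with the other bit value, and put $d=|x-x^*|$. Let $\delta$ and $\delta^*$ be the distances from $x$ and $x^*$ to the next point with the same bit value as $x$ and $x^*$, respectively. These points exist because $m\ge2$.

At this end, $|r|$ has the affine asymptote $v=h_x-h_{x^*}$, whose slope has modulus $d$. The metrics of the two next points, relative to $h_x$ and $h_{x^*}$, are
$$-\frac{\delta}{d}\,v-\rho\delta(\delta-d)\qquad\text{and}\qquad-\frac{\delta^*}{d}\,v-\rho\delta^*(\delta^*+d).$$
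It follows that $|r|-v\sim Ce^{-\lambda v}$ as $v\to\infty$, where $\lambda=\min(\delta,\delta^*)/d$ and
$$C=\mathbf 1\{\delta\le\delta^*\}\,e^{-\rho d^2\lambda(\lambda-1)}-\mathbf 1\{\delta^*\le\delta\}\,e^{-\rho d^2\lambda(\lambda+1)}.$$
The constant $C$ is positive if $\delta\le\delta^*$ and negative otherwise.

By (7), at ends that correspond under $\sigma$, the patterns $j$ and $j'$ have the same $\lambda$ and the same $C$, while $d_j=|\gamma|d_{j'}$. There are two cases.

- If $C<0$ at some end, then $C$ and $\lambda$ determine $d$. Hence $|\gamma|=1$.
- If $C>0$ at both ends, then $\lambda=\delta/d$ at both ends. The distance from an end point to its neighbor in $\mathcal S$ is $\min(d,\delta)=d\min(1,\lambda)$. The product of these two distances does not depend on the pattern, yet its value for $j$ is $\gamma^2$ times its value for $j'$. Again $|\gamma|=1$.

By (7) and Lemma 2(ii), an isometry of the line carries pattern $j$ to pattern $j'$. It preserves $\mathcal S$, and it is not the identity, because the patterns of a labeling are distinct. Thus every pattern other than $j$ is the mirror image of pattern $j$, which forces $m=2$.

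Pattern $j$ is then $[0,0,1,1]$ or $[0,1,0,1]$, up to inversion. In both cases its mirror image is its inversion. A pattern and its inversion cannot belong to the same labeling, which is a contradiction. ∎
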